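\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ex}{E}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Cf}{C_{\mathrm{0EF}}}
\newcommand{\Ca}{\overline{C}_{\mathrm{0EF}}}
\newcommand{\Cmin}{C_{\min\mathrm{E}}}
\newcommand{\Cns}{C_{0,\mathrm{NS}}}

\begin{document}

\title{On the Zero-Error Capacity with Quantum Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The zero-error capacity of a quantum channel with quantum feedback is at most
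the least entanglement-assisted capacity of a channel whose Kraus operators lie
in the same span. Duan, Severini, and Winter asked whether this bound is tight
for the activated capacity. We show that it is not, and that the gap can be
arbitrarily large. We determine the capacity of every classical-quantum channel,
which extends Shannon's 1956 formula. We also determine the activated capacity
of the amplitude damping channel and of all channels with an irreducible input
symmetry. The converses rest on a cutoff-rate bound that remains valid under
feedback. For every channel, the activated feedback capacity is shown to be at
least the zero-error capacity with no-signalling correlations.
\end{abstract}

\section{Introduction and Results}
This paper is about error-free communication over a quantum channel whose
receiver can return quantum systems to the transmitter. We first review the
classical problem and its quantum version.

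\subsection{Zero-Error Capacities with Feedback}
Shannon~\cite{shannon} showed that the zero-error feedback capacity of a
classical channel, unless it vanishes, is the logarithm of a fractional packing
number. Ahlswede~\cite{ahlswede} proved that this logarithm is also the least
Shannon capacity of a channel that makes only transitions allowed by the given
one.

The quantum problem was formulated by Duan, Severini, and Winter~\cite{dsw}. Let
$\cW$ be a channel between finite-dimensional systems $A$ and $B$, and let $K$
be the span of its Kraus operators. In an \emph{$(n,b)$ feedback code} the two
terminals start from a shared state that does not depend on the message. They
use $\cW$ $n$ times and a noiseless classical bit channel $b$ times, in any fixed
order. Between uses, each terminal may process its own registers, and the
receiver may send arbitrary quantum registers to the transmitter. The code has
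\emph{zero error} if the receiver's final states for different messages have
orthogonal supports.

Let $M(n,b)$ be the largest number of messages in such a code. The zero-error
feedback capacity and its \emph{activated} version are
\begin{equation}
\Cf=\lim_{n\to\infty}\frac1n\log M(n,0),\qquad
\Ca=\sup_{n,b}\frac1n\log\frac{M(n,b)}{2^b}.
\end{equation}
By~\cite{dsw}, $\Cf$ is zero if the products $F^\dagger F'$ with $F,F'\in K$
span all operators on $A$, and it equals $\Ca$ otherwise.

\subsection{The Open Problem and New Results}
Let $C_{\mathrm E}$ denote the entanglement-assisted capacity. The main upper
bound of~\cite{dsw} is the analog of Ahlswede's expression,
\begin{equation}
\label{eq:dsw}
\Ca\le\Cmin:=\min_{\cN}C_{\mathrm E}(\cN),
\end{equation}
where the minimum is over the channels with Kraus operators in $K$. Whether
equality always holds is left open in~\cite{dsw}, even for channels with
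classical inputs and pure outputs.

A \emph{classical-quantum (cq) channel} measures its input in a fixed basis
$\{\ket x\}$ and prepares a state that depends on the outcome $x$. Let $P_x$ be
the projector onto the support of this state, and define
\begin{equation}
\label{eq:pi0}
\pi_0=\min_Q\Bigl\|\sum_xQ(x)P_x\Bigr\|=\max_\tau\min_x\Tr(P_x\tau).
\end{equation}
Here $Q$ ranges over probability mass functions (PMFs) and $\tau$ over states;
the two forms agree by the minimax theorem. The rate $-\log\pi_0$ is where the
sphere-packing exponent diverges~\cite{dalai}.

\begin{theorem}
\label{thm:cq}
For every cq channel,
\begin{equation}
\Ca=-\log\pi_0.
\end{equation}
More precisely, $M(n,b)\le2^b\pi_0^{-n}$ for all $n$ and $b$, and
$M(n,b)\ge\lfloor\pi_0^{-n}\rfloor$ for some $b=O(\log n)$. Hence
$\Cf=-\log\pi_0$ if two of the projectors $P_x$ are orthogonal, and $\Cf=0$
otherwise.
\end{theorem}

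The converse part is proved in Section~\ref{sec:converse} and the direct part in
Section~\ref{sec:direct}. The theorem answers the question of~\cite{dsw} in the
negative:

\begin{proposition}
\label{prop:gap}
There are channels with $0<\Cf=\Ca\le\log3$ and arbitrarily large $\Cmin$.
\end{proposition}
\begin{proof}
Let input $x\in\{1,\dots,d\}$ produce $\ket{\psi_x}=(\ket0+\ket x)/\sqrt2$, and
let input $d+1$ produce $\ket{d+1}$. The last output is orthogonal to the
others, so $0<\Cf=\Ca$. The state $\tau=\frac23\proj0+\frac13\proj{d+1}$ shows
that $\pi_0\ge1/3$.

Every channel with Kraus operators in $K$ maps $\ket x$ to $\ket{\psi_x}$. Its
capacity is therefore at least the entropy of the uniform mixture of
$\psi_1,\dots,\psi_d$. This mixture has the eigenvalue $1/(2d)$ with
multiplicity $d-1$, so $\Cmin\ge\frac{d-1}{2d}\log(2d)$.
\end{proof}

For channels with quantum inputs the answer can take a different form. Let
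$0<\eta<1$, $F_0=\proj0+\sqrt\eta\,\proj1$, and $F_1=\ket0\bra1$. The
\emph{amplitude damping channel} has the Kraus operators $F_0$ and
$\sqrt{1-\eta}\,F_1$. For a PMF $p=(p_0,p_1,p_2)$ define
\begin{equation}
\label{eq:wI}
w(p)=H(p)-h(p_0)+p_1\log\eta,\qquad I(p)=h(p_0)+h(p_1)-h(p_2),
\end{equation}
where $H$ is the entropy and $h$ the binary entropy function.

\begin{theorem}
\label{thm:ad}
For the amplitude damping channel,
\begin{equation}
\label{eq:ad}
\Ca=\max_p\min\Bigl\{w(p),\ \frac{w(p)+I(p)}2\Bigr\}.
\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:ad}. Since $w\le\log(1+\eta)$, this capacity is
below one bit. By contrast, $\Cmin$ tends to two bits as $\eta\to1$, because no
other channel has its Kraus operators in $K$.

We also obtain the following:
\begin{enumerate}
\item For all channels, an upper bound that sharpens~\eqref{eq:dsw} and a
semidefinite lower bound; see Theorems~\ref{thm:upper} and~\ref{thm:lower}.
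\item The value of $\Ca$ under an irreducible input symmetry; see
Proposition~\ref{prop:cov}.
\item A comparison with no-signalling assistance, and an interpretation of the
Lov\'asz number; see Corollaries~\ref{cor:ns} and~\ref{cor:theta}.
\item The number of bits needed to make arbitrary subspaces perfectly
distinguishable, up to a doubly logarithmic term; see Lemma~\ref{lem:list}.
\end{enumerate}
We do not determine $\Ca$ for every quantum channel, and we do not claim that
our general bounds always meet.

The approach comes from the work of Bunte and Lapidoth~\cite{bl} on the listsize
capacity of classical channels. They bound that capacity by the cutoff rate, and
they handle feedback by applying a single-letter inequality for Gallager's $E_0$
function once per channel use. In their direct part, a random code leaves a
short list and a few error-free symbols resolve it. Here the cutoff rate becomes
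a fidelity, and the length of the list becomes the norm of a sum of projectors.

\subsection{Notation and Definitions}
Logarithms are natural unless a base is shown, $|x|^+=\max\{x,0\}$, and
$\|\cdot\|$ is the operator norm. We write $\|X\|_\alpha=(\Tr|X|^\alpha)^{1/\alpha}$
for all $\alpha>0$. The identity is $\one$, and an operator on one tensor factor
is extended by $\one$ on the others. Powers and inverses of positive
semidefinite operators are taken on their supports.

Let $R$ be a copy of $A$ and let $\ket\Omega=\sum_a\ket a_A\ket a_R$. We identify
$F\colon A\to B$ with the vector $\ket F=(F\otimes\one)\ket\Omega$. Then $K$ is a
subspace of $B\otimes R$, and $P$ denotes its projector. A completely positive
map $\cN$ with Kraus operators $F_i$ has the Choi operator $J=\sum_i\proj{F_i}$.

For $-1<s\le1$, an operator $\omega\ge0$, and a state $\sigma$, let
\begin{equation}
g_s(\omega\|\sigma)=\bigl\|\sigma^{s/2}\omega\sigma^{s/2}\bigr\|_{1/(1+s)}.
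\end{equation}
For $s\le0$ we use this only when $\supp\omega\subseteq\supp\sigma$. The function
$g_s$ is homogeneous of degree one in $\omega$. On states it equals
$\exp(-s\widetilde D_{1/(1+s)})$, where $\widetilde D$ is the sandwiched R\'enyi
divergence~\cite{mdsft,wwy}; in particular, $g_1$ is the fidelity. We need two
known facts.
\begin{enumerate}
\item \emph{Data processing}~\cite{fl}: applying a channel to both arguments
cannot decrease $g_1$, and for $s\le0$ it cannot increase $g_s$.
\item If states satisfy $\omega\le2\sigma$, then
$\widetilde D_\alpha(\omega\|\sigma)\le\log2$ for all $\alpha\ge1/2$~\cite{mdsft}.
\end{enumerate}

For a nonzero completely positive map $\cN$, not necessarily trace preserving,
and for states $\rho$ on $R$ and $\tau$ on $B$, let
\begin{equation}
G_s(\rho,\tau)=g_s\bigl(\rho^{1/2}J\rho^{1/2}\big\|\tau\otimes\rho\bigr).
\end{equation}
The quantum counterparts of Gallager's function that we need are
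\begin{equation}
E_0(1,\cN)=-\log\max_\tau\min_\rho G_1(\rho,\tau),\qquad
E_0(-u,\cN)=-\log\inf_{\tau>0}\max_\rho G_{-u}(\rho,\tau),
\end{equation}
where $0\le u<1$. If $\cN$ preserves the trace, then $E_0(0,\cN)=0$. If
$J=\Lambda\Lambda^\dagger$ for an operator $\Lambda$ on $B\otimes R$, then
\begin{equation}
\label{eq:trace}
G_1(\rho,\tau)=\bigl\|(\tau^{1/2}\otimes\rho)\Lambda\bigr\|_1^2
\ge\bigl|\Tr\bigl((\tau^{1/2}\otimes\rho)\Lambda\bigr)\bigr|^2.
\end{equation}

\subsection{Earlier Bounds and New Ones}
The best upper bound that we know from earlier work is~\eqref{eq:dsw}. It is
tight for classical channels and for Weyl-diagonal channels~\cite{dsw}. Wang and
Duan~\cite{wd} showed that a natural extension of $-\log\pi_0$ to general
channels can exceed the feedback capacity.

Lower bounds for cq channels are obtained in~\cite{dsw} by measuring the output
and applying Shannon's theorem. For pure outputs, Dalai, Girardi, and
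Lami~\cite{dgl} constructed zero-error codes of list size two and rate
\begin{equation}
-\log\min_Q\sum_{x,x'}Q(x)Q(x')\,|\langle\psi_x|\psi_{x'}\rangle|.
\end{equation}
Feedback and one bit resolve such a list. Their result therefore implies
$\Ca\ge-\log\pi_0$ for pure outputs with nonnegative overlaps. They also showed
that for the trine channel list codes cannot exceed $\log(3/2)$, although
$-\log\pi_0=\log2$. The classical route through list codes~\cite{elias} thus
cannot prove Theorem~\ref{thm:cq}.

Our general upper bound is proved in Section~\ref{sec:converse}:

\begin{theorem}
\label{thm:upper}
Let $\cN$ be a nonzero completely positive map with Kraus operators in $K$, and
let $0\le u<1$. Then, for all $n$ and $b$,
\begin{equation}
\label{eq:upper}
\frac1n\log\frac{M(n,b)}{2^b}\le\frac{E_0(1,\cN)-E_0(-u,\cN)}{1+u}.
\end{equation}
\end{theorem}

For a channel $\cN$ and $u=0$ this is the cutoff-rate bound $\Ca\le E_0(1,\cN)$.
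That bound implies~\eqref{eq:dsw}: replacing $\widetilde D_{1/2}$ in the
definition of $E_0(1,\cN)$ by the relative entropy, which is no smaller, gives
$C_{\mathrm E}(\cN)$~\cite{cmw}.

For the lower bound, let $M\ge1$ be real. We call $(\rho,T)$ an \emph{$M$-test}
if $\rho$ is a state on $R$ and the operator $T$ on $B\otimes R$ satisfies
\begin{equation}
0\le T\le\one\otimes\rho,\qquad\Tr_RT\le\one/M.
\end{equation}
Such pairs appear in the converse of Matthews and Wehner~\cite{mw}. We prove the
following in Section~\ref{sec:lower}.

\begin{theorem}
\label{thm:lower}
Let $(\rho,T)$ and $(\phi,Y)$ be $M$-tests and let $\gamma\ge1$. If
\begin{equation}
\label{eq:lmi}
\begin{pmatrix}Y&\phi P\\P\phi&\gamma PTP\end{pmatrix}\ge0,
\end{equation}
then $\Ca\ge\log(M/\gamma)$.
\end{theorem}

The theorem may also be applied to $\cW^{\otimes k}$, with the resulting rate
divided by $k$. The two bounds meet on a class that includes the Weyl-diagonal
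channels:

\begin{proposition}
\label{prop:cov}
Suppose that $VKU^\dagger=K$ for all $(V,U)$ in a group of pairs of unitaries,
and that the $U$'s act irreducibly on $A$. Then $\Ca=\log(d/\lambda)$, where
$d=\dim A$ and $\lambda=\|\Tr_RP\|$.
\end{proposition}
\begin{proof}
For the lower bound take $\rho=\phi=\one/d$, $T=Y=P/d$, $M=d/\lambda$, and
$\gamma=1$ in Theorem~\ref{thm:lower}.

For the upper bound let $\tau$ be the normalized projector onto the top
eigenspace of $\Tr_RP$. Both $P$ and $\tau$ commute with every
$V\otimes\overline U$. Schur's lemma gives
$\Tr_B(P\tau P)=\Tr_B(\tau P)=(\lambda/d)\one$. Hence, with
$\Lambda=\sqrt{d/\lambda}\,P\tau^{1/2}$, the operator $\Lambda\Lambda^\dagger$ is
the Choi operator of a channel with Kraus operators in $K$. By~\eqref{eq:trace},
$G_1(\rho,\tau)\ge\lambda/d$ for all $\rho$. Now apply Theorem~\ref{thm:upper}
with $u=0$.
\end{proof}

\subsection{No-Signalling Correlations and the Lov\'asz Number}
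Duan and Winter~\cite{dw} showed that the zero-error capacity with quantum
no-signalling correlations is $\Cns=\sup_kk^{-1}\log\Upsilon(K^{\otimes k})$,
where
\begin{equation}
\label{eq:upsilon}
\Upsilon(K)=\max\bigl\{\Tr S:\ 0\le Z\le\one\otimes S,\ \Tr_RZ=\one,\
\Tr\bigl(P(\one\otimes S-Z)\bigr)=0\bigr\}.
\end{equation}
These correlations need not be physically realizable. Activated feedback does at
least as well:

\begin{corollary}
\label{cor:ns}
For every quantum channel, $\Ca\ge\Cns$.
\end{corollary}
\begin{proof}
Let $(S,Z)$ be feasible in~\eqref{eq:upsilon}. Put $M=\Tr S$, $\rho=\phi=S/M$,
$T=Y=Z/M$, and $\gamma=1$. The constraints imply $\phi P=TP$. The matrix
in~\eqref{eq:lmi} therefore equals $(\one\ \,P)^\dagger\,T\,(\one\ \,P)$ and is
positive semidefinite. Thus $\Ca\ge\log\Upsilon(K)$, and the same argument
applies to $K^{\otimes k}$.
\end{proof}

For cq channels it is shown in~\cite{dw} that $\Cns=-\log\pi_0$. It is also shown
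there that the logarithm of the Lov\'asz number $\vartheta(G)$ is the least value
of $\Cns$ among the cq channels \emph{compatible} with the graph $G$. These are
the channels whose inputs are the vertices and for which distinct nonadjacent
vertices have orthogonal outputs. With Theorem~\ref{thm:cq} we get:

\begin{corollary}
\label{cor:theta}
If $G$ is not complete, then $\log\vartheta(G)$ is the least value of $\Cf$ among
the cq channels compatible with $G$.
\end{corollary}

\section{A Proof of Theorem~\ref{thm:upper} and the Converse Part of
Theorem~\ref{thm:cq}}
\label{sec:converse}
The following lemma controls one channel use. For channels and $s<0$ an
inequality of this kind underlies the feedback strong converse of Cooney,
Mosonyi, and Wilde~\cite{cmw}. For cq channels related chain rules appear
in~\cite{wbhk}. We need the case $s=1$ and maps that do not preserve the trace,
so we give a proof.

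\begin{lemma}
\label{lem:chain}
Let $\omega\ge0$ act on $A\otimes C$, and let $\sigma$ and $\tau$ be states on
$C$ and $B$. Then
\begin{equation}
g_1\bigl(\cN(\omega)\big\|\tau\otimes\sigma\bigr)\ge
g_1(\omega_C\|\sigma)\min_\rho G_1(\rho,\tau).
\end{equation}
If $0\le u<1$, $\tau>0$, and $\supp\omega_C\subseteq\supp\sigma$, then
$\supp\cN(\omega)\subseteq\supp(\tau\otimes\sigma)$ and
\begin{equation}
g_{-u}\bigl(\cN(\omega)\big\|\tau\otimes\sigma\bigr)\le
g_{-u}(\omega_C\|\sigma)\max_\rho G_{-u}(\rho,\tau).
\end{equation}
\end{lemma}
\begin{proof}
The claim about supports holds because $\cN$ acts only on $A$. Let $s$ be $1$ or
$-u$. Put $\theta=\sigma^{s/2}\omega\sigma^{s/2}$ and
$g=g_s(\omega_C\|\sigma)=\|\theta_C\|_{1/(1+s)}$. If $g=0$, then $\theta=0$ and
both sides vanish. Otherwise $\zeta=(\theta_C/g)^{1/(1+s)}$ is a state on $C$.
The operator $\chi=\zeta^{-s/2}\theta\zeta^{-s/2}/g$ has marginal
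$\chi_C=\zeta$, so it is a state too. Since
$\theta=g\,\zeta^{s/2}\chi\zeta^{s/2}$,
\begin{equation}
g_s\bigl(\cN(\omega)\big\|\tau\otimes\sigma\bigr)
=\bigl\|\tau^{s/2}\cN(\theta)\tau^{s/2}\bigr\|_{1/(1+s)}
=g\cdot g_s\bigl(\cN(\chi)\big\|\tau\otimes\zeta\bigr).
\end{equation}
Let $\rho$ be the transpose of $\chi_A$. Then
$(\one\otimes\rho^{1/2})\ket\Omega$ purifies $\chi_A$, so some channel from $R$
to $C$ maps it to $\chi$. This channel maps $\rho^{1/2}J\rho^{1/2}$ to
$\cN(\chi)$ and $\tau\otimes\rho$ to $\tau\otimes\zeta$. By data processing, the
last factor is at least $G_1(\rho,\tau)$ if $s=1$ and at most
$G_{-u}(\rho,\tau)$ if $s=-u$.
\end{proof}

To prove Theorem~\ref{thm:upper}, fix states $\tau$ and $\tau'>0$, and put
\begin{equation}
f=\min_\rho G_1(\rho,\tau),\qquad f'=\max_\rho G_{-u}(\rho,\tau').
\end{equation}
We may assume that $f>0$. Take a zero-error $(n,b)$ code with $M$ messages. Let
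$P_m$ project onto the support of the receiver's final state for message $m$.

Run the code formally with $\cN$ in place of $\cW$, and let $\omega_m$ be the
receiver's unnormalized operator. The map $c\cW-\cN$ is completely positive for
some $c>0$. Hence the final $\omega_m$ is supported in the range of $P_m$.

Next, run the code with every output of $\cW$ replaced by $\tau$ and every
noiseless bit by $\one/2$. The receiver's state $\sigma$ then does not depend on
$m$. Define $\sigma'$ in the same way from $\tau'$.

We follow $g_1(\omega_m\|\sigma)$ and $g_{-u}(\omega_m\|\sigma')$ through the
code. Both start at one. The transmitter's operations change neither. The
receiver's operations, including feedback, apply the same channel to both
arguments. Uses of $\cN$ are covered by Lemma~\ref{lem:chain}. So are the
noiseless bits: their Choi operator is at most $\one$, which gives
$G_1(\rho,\one/2)\ge1/2$ and $G_{-u}(\rho,\one/2)\le2^u$. Every step preserves
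the inclusion $\supp\omega_m\subseteq\supp\sigma'$. At the end, therefore,
\begin{align}
2^{-b}f^n&\le g_1(\omega_m\|\sigma)\le\Tr(\omega_m)\Tr(P_m\sigma),
\label{eq:c1}\\
2^{ub}(f')^n&\ge g_{-u}(\omega_m\|\sigma')\ge
\Tr(\omega_m)\bigl(\Tr(P_m\sigma')\bigr)^{-u},\label{eq:c2}
\end{align}
where the inequalities on the right follow from data processing under the
measurement $\{P_m,\one-P_m\}$.

Dividing~\eqref{eq:c1} by~\eqref{eq:c2} removes $\Tr(\omega_m)$ and yields
\begin{equation}
\bigl(\Tr(P_m\sigma)\bigr)^{\frac1{1+u}}
\bigl(\Tr(P_m\sigma')\bigr)^{\frac u{1+u}}\ge2^{-b}(f/f')^{\frac n{1+u}}.
\end{equation}
Since $\sum_mP_m\le\one$, H\"older's inequality shows that the left-hand sides
sum to at most one. Thus $M\le2^b(f'/f)^{n/(1+u)}$. Optimizing over $\tau$ and
$\tau'$ gives~\eqref{eq:upper}.\qed

For the converse part of Theorem~\ref{thm:cq}, let $\tau$ attain the maximum
in~\eqref{eq:pi0} and put
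\begin{equation}
\Lambda=\sum_x\frac{P_x\tau^{1/2}}{\sqrt{\Tr(P_x\tau)}}\otimes\proj x.
\end{equation}
Then $\Lambda\Lambda^\dagger$ is the Choi operator of the cq channel
$x\mapsto P_x\tau P_x/\Tr(P_x\tau)$, whose Kraus operators lie in $K$.
By~\eqref{eq:trace},
\begin{equation}
G_1(\rho,\tau)\ge\Bigl(\sum_x\bra x\rho\ket x\sqrt{\Tr(P_x\tau)}\Bigr)^2\ge\pi_0.
\end{equation}
Theorem~\ref{thm:upper} with $u=0$ now gives $M(n,b)\le2^b\pi_0^{-n}$.\qed

\section{The Direct Part of Theorem~\ref{thm:cq}}
\label{sec:direct}
If the supports of the receiver's states have commuting projectors $P_m$, then
$\|\sum_mP_m\|$ is the largest number of messages consistent with one
observation. The next lemma shows that, with quantum feedback, this norm acts as
a list size even when the projectors do not commute.

\begin{lemma}
\label{lem:list}
Let $\cH_1,\dots,\cH_M$ be nonzero subspaces with projectors $P_m$, and put
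\begin{equation}
L=\Bigl\|\sum_mP_m\Bigr\|,\qquad D=\sum_m\dim\cH_m.
\end{equation}
Suppose that the transmitter knows $m$ and that the receiver holds an arbitrary
state supported on $\cH_m$. With quantum feedback and at most
\begin{equation}
\label{eq:cost}
\log_2L+5\log_2\log_2(4D)+5
\end{equation}
noiseless forward bits, the receiver can determine $m$ without error.
\end{lemma}

The proof combines quantum fingerprints~\cite{bcww}, exact remote preparation of
phase states~\cite{lo}, and the description of a quantum query by Gram
matrices~\cite{bss}.

\begin{proof}
Assume $M\ge2$, and label the messages by distinct binary strings of length
$\ell=\lceil\log_2M\rceil$. Let $\cH$ be the external direct sum of the $\cH_m$,
and let $V$ map $(\xi_1,\dots,\xi_M)\in\cH$ to $\sum_m\xi_m$. Then
$VV^\dagger=\sum_mP_m$. So the Gram operator $\Gamma=V^\dagger V$ satisfies
$0\le\Gamma\le L\one$, and its diagonal blocks are identities.

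\emph{The first phase makes the subspaces nearly orthogonal.} Put
$t=\lceil3L\ell^2\log(2D)\rceil$. Draw independent uniform signs $s_a(m)$ for
$1\le a\le t$ and all $m$, and let $S_a$ act on $\cH_m\subseteq\cH$ as $s_a(m)$.
The operators $S_a(\Gamma-\one)S_a$ are independent, have mean zero, and have
norm at most $L$. The expected square of each is the block-diagonal part of
$\Gamma^2-\one$. This is at most $L\one$ because $\Gamma^2\le L\Gamma$. By the
matrix Bernstein inequality~\eqref{eq:bernstein} (Appendix~\ref{app:random}),
their average $X$ satisfies
\begin{equation}
\Pr\bigl(\|X\|\ge1/\ell\bigr)\le2D\exp\Bigl(-\frac{3t}{8L\ell^2}\Bigr)<1.
\end{equation}
Fix signs for which $\|X\|\le1/\ell$.

The terminals use the feedback link to share $t^{-1/2}\sum_a\ket a\ket a$. The
transmitter applies the signs $s_a(m)$ to its half, measures in the Fourier
basis, and sends the outcome in $\lceil\log_2t\rceil$ bits. After a phase
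correction the receiver holds exactly $\ket{f_m}=t^{-1/2}\sum_as_a(m)\ket a$.
The map $V$ is thereby replaced with
$V'\colon(\xi_m)\mapsto\sum_m\xi_m\otimes\ket{f_m}$, whose Gram operator is
$t^{-1}\sum_aS_a\Gamma S_a=\one+X$.

\emph{The second phase cancels $X$ exactly.} For $1\le i\le\ell$ let $Z_i$ act on
$\cH_m$ as $(-1)^{m_i}$, and let $Z_0=\one$. Starting from $X^{(0)}=X$, define
\begin{equation}
X^{(i)}=\tfrac12\bigl(X^{(i-1)}+Z_iX^{(i-1)}Z_i\bigr),\qquad
X_i=\tfrac12\bigl(X^{(i-1)}-Z_iX^{(i-1)}Z_i\bigr).
\end{equation}
Then $\|X_i\|\le1/\ell$ and $Z_iX_iZ_i=-X_i$. Moreover $\sum_iX_i=X$, because
$X^{(\ell)}$ is the block-diagonal part of $X$, which is zero. The operators
$\Gamma_0=\frac12(\one+X)$ and $\Gamma_i=\frac12(\one/\ell+X_i)$ are therefore
positive semidefinite, and
\begin{equation}
\label{eq:cancel}
\sum_{i=0}^\ell\Gamma_i=\one+X,\qquad\sum_{i=0}^\ell Z_i\Gamma_iZ_i=\one.
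\end{equation}

By the first identity, $V'\xi\mapsto\sum_i\ket i\otimes\Gamma_i^{1/2}\xi$ is a
well-defined isometry on the range of $V'$. The receiver applies an isometric
extension of it and feeds back the first register. The transmitter multiplies
$\ket i$ by $(-1)^{m_i}$ for $i\ge1$ and teleports the register back, which
costs $2\lceil\log_2(\ell+1)\rceil$ bits. An initial vector $\xi\in\cH_m$ has now
become
\begin{equation}
\sum_{i=0}^\ell\ket i\otimes\Gamma_i^{1/2}Z_i\xi.
\end{equation}
By the second identity in~\eqref{eq:cancel}, this expression is an isometry on
all of $\cH$. The images of the different $\cH_m$ are thus orthogonal.

Finally, with $\lambda=\log_2(4D)$ we have $\ell+1\le\lambda$ and
$t\le4L\lambda^3$. The total cost is therefore at most~\eqref{eq:cost}.
\end{proof}

The term $\log_2L$ cannot be reduced. Let $\sigma$ be a top eigenstate of
$\sum_mP_m$, and give the receiver the normalization of $P_m\sigma P_m$ whenever
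this operator is nonzero. Its fidelity with $\sigma$ is $\Tr(P_m\sigma)$. These
fidelities sum to $L$, so the argument leading to~\eqref{eq:c1} shows that $b$
bits suffice only if $2^{-b}L\le1$.

We now prove the direct part of Theorem~\ref{thm:cq}. Let $Q$ attain the minimum
in~\eqref{eq:pi0}. Draw $\lfloor\pi_0^{-n}\rfloor$ codewords of length $n$, with
all letters independent and distributed according to $Q$. The output for the
codeword $(x_1,\dots,x_n)$ has the support projector
$P_{x_1}\otimes\dots\otimes P_{x_n}$, whose mean has norm $\pi_0^n$. By the
matrix Chernoff inequality~\eqref{eq:chernoff}, some codebook has
\begin{equation}
L\le2+n\log\dim B.
\end{equation}
Since $D=e^{O(n)}$, Lemma~\ref{lem:list} completes the transmission with
$O(\log n)$ bits. If two of the $P_x$ are orthogonal, each of these bits can be
sent with one further channel use. If not, the products $F^\dagger F'$ span all
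operators on $A$, and $\Cf=0$ by~\cite{dsw}.\qed

\section{A Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}
The scheme uses a main code built from $T$ until its first decoding failure, and
a backup code built from $Y$ afterwards. No measurement is completed, so all
these branches stay in superposition. Condition~\eqref{eq:lmi} lets the branch
without failure control the overlaps that the other branches create.

We may assume that $T\ge\epsilon\one$ for some $\epsilon>0$. Indeed, we can mix
$(\rho,T)$ with a weight $\delta$ of the $M$-test
$(\one/\dim R,\ \one/(M\dim R))$, replace $\gamma$ by $\gamma/(1-\delta)$, and
let $\delta\to0$ at the end. Put $J_T=(PTP)^{-1}$. Taking a Schur complement
turns~\eqref{eq:lmi} into
\begin{equation}
\label{eq:schur}
\phi J_T\phi\le\gamma Y.
\end{equation}

Fix $k$, and put $n=k^2$ and $N=\lfloor M^k\rfloor$. The message is
$m=(m_1,\dots,m_k)\in\{1,\dots,N\}^k$, and $m_j$ is sent in the $j$-th block of
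$k$ channel uses. Let
\begin{equation}
\nu=(k+1)^{\dim A},\qquad c=2+k\log(\dim A\dim B),\qquad a=c\nu^2.
\end{equation}
Each of $\rho^{\otimes k}$ and $\phi^{\otimes k}$ has at most $\nu$ distinct
eigenvalues.

Both codes use dense coding with block-diagonal unitaries, as in~\cite{hdw}. The
receiver prepares a unit vector $(\one\otimes X)\ket\Omega^{\otimes k}$ and feeds
back its $A$-part. The transmitter applies the transpose of a unitary $U$ that
commutes with $X$, and sends the result through the channel. When the Kraus
operator $F\in K^{\otimes k}$ acts, the receiver obtains $UX\ket F$, and the
transmitter keeps nothing.

\emph{The main code.} Let $\Pi_1,\dots,\Pi_v$ be the eigenprojectors of
$\rho^{\otimes k}$, with ranks $d_i$. Lemma~\ref{lem:cover}
(Appendix~\ref{app:random}), applied to $(\rho,T)$ and $\Pi_i$, gives unitaries
$U_{1,i},\dots,U_{N,i}$. For $1\le\mu\le N$ put
\begin{equation}
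X_\mu=\sum_i\frac{U_{\mu,i}\Pi_i}{\sqrt{vd_i}},\qquad
D_\mu=\frac1c\sum_id_iU_{\mu,i}\Pi_iT^{\otimes k}\Pi_iU_{\mu,i}^\dagger.
\end{equation}
Sending $\mu$ produces $X_\mu\ket F$. By the lemma,
$D_0=\one-\sum_{\mu\ge1}D_\mu$ is positive semidefinite. Moreover,
\begin{equation}
\label{eq:main}
X_\mu^\dagger D_\mu X_\mu=\frac1{cv}\sum_i\Pi_iT^{\otimes k}\Pi_i
\ge\frac{T^{\otimes k}}a,
\end{equation}
where the last step follows from the pinching inequality and $v\le\nu$.

\emph{The backup code.} Choose an eigenprojector $\Pi$ of $\phi^{\otimes k}$
whose eigenvalue $\lambda$ and rank $d$ satisfy $\lambda d\ge1/\nu$.
Lemma~\ref{lem:cover}, applied to $(\phi,Y)$ and $\Pi$, gives unitaries
$U_1,\dots,U_N$. Sending $\mu$ produces $V_\mu\ket F$, where
$V_\mu=U_\mu\Pi/\sqrt d$. We have
\begin{equation}
\label{eq:backup}
\sum_\mu V_\mu J_T^{\otimes k}V_\mu^\dagger
\le\frac{\gamma^k}{(\lambda d)^2}\sum_\mu d\,U_\mu\Pi Y^{\otimes k}\Pi U_\mu^\dagger
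\le a\gamma^k\one,
\end{equation}
where the first inequality follows from $\Pi=\Pi\phi^{\otimes k}/\lambda$
and~\eqref{eq:schur}, and the second from the lemma.

\emph{The protocol.} After a block sent with the main code, the receiver applies
the isometry
\begin{equation}
\xi\mapsto\sum_{\mu=0}^ND_\mu^{1/2}\xi\otimes\ket\mu\ket\mu
\end{equation}
and feeds back the last register. The transmitter subtracts $m_j$ modulo $N+1$
and keeps the result in a register $\Delta_j$. It computes reversibly a flag
qubit that indicates whether $\Delta_j\ne0$, and teleports the flag to the
receiver. After a block sent with the backup code, the same registers are
exchanged, but all of them are left in the state $\ket0$.

A block uses the backup code if, and only if, an earlier flag is raised. The
receiver makes this choice coherently, controlled on the flags. The transmitter
makes the same choice, controlled on the $\Delta$'s. After the last block, the
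registers $\Delta_1,\dots,\Delta_k$ lie in the span of the $1+kN$ strings with at
most one nonzero entry. The transmitter compresses and teleports them. So far
$O(k)$ noiseless bits have been used, and the receiver now holds every register.

\emph{Analysis.} Define linear maps on $K^{\otimes k}$ by
\begin{equation}
S_\mu\ket F=D_\mu^{1/2}X_\mu\ket F\otimes\ket\mu,\qquad
\bar S_\mu\ket F=\sum_{\mu'\ne\mu}D_{\mu'}^{1/2}X_\mu\ket F\otimes
\ket{\mu'}\ket{\mu'-\mu}.
\end{equation}
For message $m$, the receiver's state is supported on the range $\cH_m$ of a
linear map $\Psi_m$ defined on $K^{\otimes n}$. The flags split its output into
$k+1$ orthogonal components. Omitting registers in fixed states, these are
\begin{equation}
\Psi_{m,0}=\bigotimes_{i=1}^kS_{m_i},\qquad
\Psi_{m,j}=\bigotimes_{i<j}S_{m_i}\otimes\bar S_{m_j}\otimes
\bigotimes_{i>j}V_{m_i},\quad1\le j\le k.
\end{equation}
By~\eqref{eq:main}, $S_\mu^\dagger S_\mu$ is invertible on $K^{\otimes k}$, and
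$Z_\mu=(S_\mu^\dagger S_\mu)^{-1/2}$ satisfies
\begin{equation}
\label{eq:Z}
Z_\mu^2\le aJ_T^{\otimes k}\le a\epsilon^{-k}\one.
\end{equation}

Let $\Phi_m=\Psi_m\bigotimes_iZ_{m_i}$, with components $\Phi_{m,j}$. Its range
is $\cH_m$. Since $\Phi_{m,0}$ is an isometry, $\Phi_m^\dagger\Phi_m\ge\one$.
The projector onto $\cH_m$ therefore satisfies $P_m\le\Phi_m\Phi_m^\dagger$. The
norm of a positive semidefinite block matrix is at most the sum of the norms of
its diagonal blocks, so
\begin{equation}
L=\Bigl\|\sum_mP_m\Bigr\|\le\sum_{j=0}^k
\Bigl\|\sum_m\Phi_{m,j}\Phi_{m,j}^\dagger\Bigr\|.
\end{equation}
Each inner sum is a tensor product over the blocks, and its factors satisfy
\begin{align}
\Bigl\|\sum_\mu S_\mu Z_\mu^2S_\mu^\dagger\Bigr\|&=1,\label{eq:f1}\\
\Bigl\|\sum_\mu\bar S_\mu Z_\mu^2\bar S_\mu^\dagger\Bigr\|&\le Na\epsilon^{-k},
\label{eq:f2}\\
\Bigl\|\sum_\mu V_\mu Z_\mu^2V_\mu^\dagger\Bigr\|&\le a^2\gamma^k,\label{eq:f3}
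\end{align}
where~\eqref{eq:f1} holds because the $S_\mu Z_\mu$ are isometries with
orthogonal ranges; where~\eqref{eq:f2} follows from $\|\bar S_\mu\|\le1$
and~\eqref{eq:Z}; and where~\eqref{eq:f3} follows from~\eqref{eq:Z}
and~\eqref{eq:backup}. The factor~\eqref{eq:f2} occurs at most once in each
product. Hence
\begin{equation}
L\le1+kNa\epsilon^{-k}(a^2\gamma^k)^k\le\gamma^ne^{O(k\log k)}.
\end{equation}

Since $\sum_m\dim\cH_m=e^{O(n)}$, Lemma~\ref{lem:list} completes the protocol to
a zero-error $(n,b)$ code with $2^b\le\gamma^ne^{O(k\log k)}$. The code has
$N^k\ge2^{-k}M^n$ messages. Letting $k\to\infty$ shows that
$\Ca\ge\log(M/\gamma)$.\qed

\section{A Proof of Theorem~\ref{thm:ad}}
\label{sec:ad}
Let $r$ be the right-hand side of~\eqref{eq:ad}. The PMF $(1,0,0)$ shows that
$r\ge0$. The functions $H(p)-h(p_0)$ and $H(p)-h(p_2)$ are conditional entropies
and hence concave. Consequently $w$ and $w+I$ are concave.

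\subsection{The Converse Part}
We apply Theorem~\ref{thm:upper} to the map $\cN$ with Kraus operators $F_0$ and
$F_1$, which does not preserve the trace. Its Choi operator satisfies
$\bra0_BJ\ket0_B=\one$. Thus $G_1(\rho,\proj0)=\|\rho^2\|_{1/2}=1$ for all
$\rho$, and $E_0(1,\cN)\le0$.

Let $\tau>0$ be diagonal and let $\beta=1/(1-u)$. By Epstein's
theorem~\cite{epstein}, $Z\mapsto\Tr(X^\dagger Z^{1/\beta}X)^\beta$ is concave on
positive semidefinite matrices for every $X$ and every $\beta\ge1$. Hence
$G_{-u}(\rho,\tau)^\beta$ is concave in $\rho$. It is also invariant under
conjugation of $\rho$ by $\operatorname{diag}(1,-1)$, so a diagonal $\rho$
attains its maximum. For such a $\rho$,
\begin{equation}
G_{-u}(\rho,\tau)^\beta=
\bigl(\rho_0^{1-u}\tau_0^{-u}+\eta\rho_1^{1-u}\tau_1^{-u}\bigr)^\beta
+\bigl(\rho_1^{1-u}\tau_0^{-u}\bigr)^\beta.
\end{equation}
Apply $\log(x+y)=\max_{q\in[0,1]}\{q\log x+(1-q)\log y+h(q)\}$ to the outer sum
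and then to the inner one. This gives
\begin{multline}
\log G_{-u}(\rho,\tau)=\max_p\Bigl\{H(p)-uh(p_2)+p_1\log\eta
+(1-u)\bigl(p_0\log\rho_0+(1-p_0)\log\rho_1\bigr)\\
-u\bigl((1-p_1)\log\tau_0+p_1\log\tau_1\bigr)\Bigr\}.
\end{multline}
Maximizing over $\rho$ turns the term containing $\rho$ into $-(1-u)h(p_0)$. The
resulting expression is concave in $p$ and convex in $\tau$. By Sion's minimax
theorem we may take the infimum over $\tau$ inside, which turns the last term
into $uh(p_1)$. Thus $-E_0(-u,\cN)\le\max_p\{w(p)+uI(p)\}$, and
\begin{equation}
\Ca\le\inf_{0\le u<1}\max_p\frac{w+uI}{1+u}
=\min_{0\le\theta\le1}\max_p\Bigl\{\theta w+(1-\theta)\frac{w+I}2\Bigr\}=r,
\end{equation}
where the first equality follows from continuity and the substitution
$\theta=(1-u)/(1+u)$, and the second from the minimax theorem.

\subsection{The Direct Part}
We apply Theorem~\ref{thm:lower} to $k$ channel uses with $M=e^{kr}$. In this
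subsection $P$ projects onto $K^{\otimes k}$, a \emph{type} is a PMF
$(p_0,p_1,p_2)$ whose components are multiples of $1/k$, and all $o(k)$ terms are
uniform over types.

Label the basis vectors of $k$ qubits by subsets of $\{1,\dots,k\}$. Then
$K^{\otimes k}$ has the orthogonal basis
\begin{equation}
\ket{F_S}=\sum_{Z:\,Z\cap S=\emptyset}\eta^{|Z|/2}\ket Z_B\ket{Z\cup S}_R,
\qquad S\subseteq\{1,\dots,k\}.
\end{equation}
For a type $p$, let $\Pi_p$ project $R^{\otimes k}$ onto the span of the sets of
size $k(1-p_0)$. Its rank is $d_p=\binom k{kp_0}$. For $|S|=kp_2$ write
\begin{equation}
\Pi_p\ket{F_S}=\sqrt{a_p}\,\ket{e_{S,p}},\qquad
a_p=\eta^{kp_1}\binom{k-kp_2}{kp_1}.
\end{equation}
The vectors $\ket{e_{S,p}}$ are orthonormal. Put
$\Lambda_p=\sum_{|S|=kp_2}\proj{e_{S,p}}$, so that $\Lambda_p\le\Pi_p$. The
operator $\Tr_R\Lambda_p$ has trace $\binom k{kp_2}$, and it is a multiple of the
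projector onto the span of the sets of size $kp_1$. The standard estimates for
binomial coefficients give
\begin{equation}
\label{eq:types}
\frac{\|\Tr_R\Lambda_p\|}{d_p}=e^{-kI(p)+o(k)},\qquad
\frac{a_p}{d_p}=e^{k(w(p)-h(p_2))+o(k)}.
\end{equation}

Let $\rho$ be the average of $\Pi_p/d_p$ over all types, and let
\begin{equation}
T=c_k\sum_pe^{-k|r-I(p)|^+}\frac{\Lambda_p}{d_p}.
\end{equation}
There are polynomially many types. By~\eqref{eq:types}, we can therefore choose
$c_k=e^{-o(k)}$ so that $(\rho,T)$ is an $e^{kr}$-test.

We have $\bra{F_S}T\ket{F_{S'}}=0$ for $S\ne S'$. The number
$\theta_\kappa=\bra{F_S}T\ket{F_S}$ depends only on $\kappa=|S|/k$.
By~\eqref{eq:types} and the uniform continuity of $w$ and $I$,
\begin{equation}
\label{eq:z}
\theta_\kappa=e^{k(z(\kappa)-h(\kappa))+o(k)},\qquad\text{where}\quad
z(\kappa)=\max_{p:\,p_2=\kappa}\bigl\{w(p)-|r-I(p)|^+\bigr\}
\end{equation}
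and the maximum is over PMFs. Moreover,
$J_T=(PTP)^{-1}=\sum_S\proj{F_S}/\theta_{|S|/k}$.

Let $p^\star$ attain the maximum in~\eqref{eq:ad}, and put $t=p_2^\star$ and
$t_k=\lfloor kt\rfloor/k$. Let $\phi$ be the normalized projector onto the span
of the sets of size $kt_k$. Then
\begin{equation}
\label{eq:phiJ}
\phi J_T\phi=\sum_\kappa\frac{a_q}{d_q\theta_\kappa}\cdot\frac{\Lambda_q}{d_q},
\qquad q=(1-t_k,\,t_k-\kappa,\,\kappa),
\end{equation}
where $\kappa$ runs over the multiples of $1/k$ in $[0,t_k]$. The coefficients
satisfy
\begin{equation}
\label{eq:coef}
\frac{a_q}{d_q\theta_\kappa}=e^{k(w(q)-z(\kappa))+o(k)}
\le e^{-k|r-I(q)|^++o(k)},
\end{equation}
where the equality follows from~\eqref{eq:types} and~\eqref{eq:z}, and the
inequality from Lemma~\ref{lem:ad} (Appendix~\ref{app:ad}) and uniform
continuity.

Each $\Lambda_q/d_q$ in~\eqref{eq:phiJ} is at most $\one\otimes\phi$. Together
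with~\eqref{eq:coef} and~\eqref{eq:types}, this shows that
\begin{equation}
\phi J_T\phi\le\gamma\,\one\otimes\phi\quad\text{and}\quad
\Tr_R(\phi J_T\phi)\le\gamma e^{-kr}\one
\end{equation}
for some $\gamma=e^{o(k)}\ge1$. With $Y=\phi J_T\phi/\gamma$, the pair
$(\phi,Y)$ is an $e^{kr}$-test, and~\eqref{eq:lmi} holds by a Schur complement.
Theorem~\ref{thm:lower} gives $\Ca\ge r-k^{-1}\log\gamma$, and we let
$k\to\infty$.\qed

\appendices
\section{Sums of Random Operators}
\label{app:random}
We use two inequalities for independent random Hermitian $D\times D$ matrices
$X_i$. If $0\le X_i\le\one$, then~\cite[Thm.~5.1.1]{tropp}
\begin{equation}
\label{eq:chernoff}
\Ex\Bigl\|\sum_iX_i\Bigr\|\le(e-1)\Bigl\|\sum_i\Ex X_i\Bigr\|+\log D.
\end{equation}
If $\Ex X_i=0$, $\|X_i\|\le L$, and $\|\sum_i\Ex X_i^2\|\le v$, then for
$x\ge0$~\cite[Thm.~6.1.1]{tropp}
\begin{equation}
\label{eq:bernstein}
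\Pr\Bigl(\Bigl\|\sum_iX_i\Bigr\|\ge x\Bigr)\le
2D\exp\Bigl(-\frac{x^2/2}{v+Lx/3}\Bigr).
\end{equation}
The next lemma turns a test into a code. Oufkir and Berta~\cite{ob} use matrix
concentration for a similar purpose.

\begin{lemma}
\label{lem:cover}
Let $(\rho,T)$ be an $M$-test, let $\Pi$ be an eigenprojector of
$\rho^{\otimes k}$ of rank $d$, and let $N\le M^k$. There are unitaries
$U_1,\dots,U_N$ on the range of $\Pi$ in $R^{\otimes k}$ such that
\begin{equation}
\sum_{\mu=1}^Nd\,U_\mu\Pi T^{\otimes k}\Pi U_\mu^\dagger\le
\bigl(2+k\log(\dim A\dim B)\bigr)\Pi.
\end{equation}
\end{lemma}
\begin{proof}
Draw the unitaries independently from the Haar measure. The eigenvalue belonging
to $\Pi$ is at most $1/d$, and $T^{\otimes k}\le\one\otimes\rho^{\otimes k}$.
Each summand is therefore at most $\Pi$. Its mean is
\begin{equation}
\Tr_R(\Pi T^{\otimes k}\Pi)\otimes\Pi\le(\Tr_RT)^{\otimes k}\otimes\Pi
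\le M^{-k}\Pi.
\end{equation}
The claim follows from~\eqref{eq:chernoff}.
\end{proof}

\section{An Inequality for the Amplitude Damping Channel}
\label{app:ad}
\begin{lemma}
\label{lem:ad}
Let $r$, $p^\star$, $t=p_2^\star$, and $z$ be as in Section~\ref{sec:ad}. For
$0\le\kappa\le t$ and $q^\kappa=(1-t,\,t-\kappa,\,\kappa)$,
\begin{equation}
z(\kappa)\ge w(q^\kappa)+|r-I(q^\kappa)|^+.
\end{equation}
\end{lemma}
\begin{proof}
We first show that
\begin{equation}
\label{eq:opt}
\eta t\le p_1^\star.
\end{equation}
Moving mass from $p_2$ to $p_1$ changes $w$ at the rate $\log(\eta p_2/p_1)$. It
changes $I$ at the rate $\log\frac{(1-p_1)(1-p_2)}{p_1p_2}$, which is
nonnegative. If~\eqref{eq:opt} failed, a small such move would strictly increase
both $w$ and $w+I$, contradicting the optimality of $p^\star$.

If $I(q^\kappa)\ge r$, the lemma follows by choosing $p=q^\kappa$
in~\eqref{eq:z}. Otherwise we choose
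$p^\kappa=(1-p_1^\star-\kappa,\,p_1^\star,\,\kappa)$. Since
$w-|r-I|^+=\min\{w,\,w+I-r\}$, it suffices to show that
\begin{equation}
\label{eq:goal}
w(p^\kappa)\ge r+(w-I)(q^\kappa)\quad\text{and}\quad
(w+I)(p^\kappa)\ge2r+(w-I)(q^\kappa).
\end{equation}
Both inequalities hold at $\kappa=t$, because $p^t=p^\star$ and
$w(q^t)=I(q^t)=0$. For $0<\kappa<t$, differentiating~\eqref{eq:wI} gives
\begin{align}
\frac{d}{d\kappa}(w+I)(p^\kappa)&=\log\frac{1-p_1^\star-\kappa}{1-\kappa}\le0,\\
\frac{d}{d\kappa}w(p^\kappa)&=\log\frac{p_1^\star+\kappa}{\kappa}\ge0,\\
\frac{d}{d\kappa}(w-I)(q^\kappa)&=
\log\frac{(1-t+\kappa)(1-\kappa)}{\eta\kappa^2}
\ge\log\frac{p_1^\star+\kappa}{\kappa},\label{eq:der}
\end{align}
where~\eqref{eq:der} follows because $1-t\ge p_1^\star$ and because,
by~\eqref{eq:opt}, $1-\kappa\ge p_1^\star\ge\eta\kappa$. In each inequality
of~\eqref{eq:goal}, the left-hand side minus the right-hand side is thus
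nonincreasing in $\kappa$. This difference is continuous and is nonnegative at
$\kappa=t$, so it is nonnegative on $[0,t]$.
\end{proof}

\end{document}
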